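\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{{\mathbb{R}}}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convex exhaustions and the isoperimetric profile]{A short proof of the
continuity of the isoperimetric profile of a manifold with a strictly convex
exhaustion function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a smooth strictly convex exhaustion function on a complete Riemannian
manifold $M$. Ritor\'e proved, for Lipschitz $f$, that $M$ has a continuous and
non-decreasing isoperimetric profile. We obtain both properties from a single
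calibration inequality, by taking intersections and unions of an arbitrary set with
the sublevel sets of $f$. The Lipschitz condition is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold carrying a smooth strictly convex
exhaustion function $f$. Assuming that $f$ is also Lipschitz, Ritor\'e
\cite[Thm.~3.1]{R} showed that the isoperimetric profile $I_M$ is non-decreasing and
continuous. The purpose of this note is to give a short proof of his theorem, which
covers Hadamard manifolds and complete non-compact manifolds of positive sectional
curvature.

Recall that $I_M(v)$ is the best lower bound for the perimeter of a set of volume $v$.
Gallot \cite[Lemme~6.2]{Ga} gave a metric proof of its continuity on compact manifolds.
Mu\~noz Flores and Nardulli \cite{MN} obtained local H\"older continuity on complete
manifolds with lower bounds on the Ricci curvature and on the volume of unit balls.
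Some hypothesis is necessary: Nardulli and Pansu \cite{NP} constructed a complete
three-manifold with discontinuous profile, and Papasoglu and Swenson \cite{PS} a
surface. Ritor\'e's theorem requires no uniform bound on the geometry. It has been
applied to simply connected manifolds without focal points by Parthasarathy and
Sivashankar \cite{PaS}.

The proof in \cite{R}, the only one known to us, has four steps. First, $I_M$ is
identified with the limit of the profiles of the sublevel sets $C_t=\{f\le t\}$, by
truncating a minimizing sequence and restoring the lost volume. Next, these profiles
are shown to be continuous and increasing, using isoperimetric regions in $C_t$.
Right-continuity then comes from a lemma on monotone limits. Finally, left-continuity
is obtained by adding a small ball, located by an averaging argument and controlled by
comparison theorems.

We work directly with an arbitrary set $E$, lowering its volume by passing to
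$E\cap C_t$ and raising it by passing to $E\cup C_t$. Let $\mu$ be the measure whose
density is the mean curvature of the level sets of $f$. In Lemma~\ref{lem:calibration}
we check that $\mu(F)\le P(F)$ for all sets of finite volume, with equality for
$F=C_t$. Together with the submodularity of perimeter this gives, in
Lemma~\ref{lem:deformation},
\[
P(E\cap C_t)\le P(E),\qquad P(E\cup C_t)\le P(E)+\mu(C_t\setminus E).
\]
The first inequality makes $I_M$ non-decreasing. The second one makes it continuous,
because the density of $\mu$ is locally integrable. This is Theorem~\ref{th:main}. The
argument involves no auxiliary profiles, no compactness theorem or existence of
minimizers, no reduced boundaries or choice of good level sets, and no curvature
comparison. It also provides a modulus of continuity, see Remark~\ref{rem:holder}.

The ingredients are classical, and what we contribute is their combination. The field
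$\nabla f/|\nabla f|$ and the first inequality above, for isoperimetric regions in a
sublevel set, already appear in \cite[Lemma~2.4]{R}. Lemma~\ref{lem:calibration} is a
calibration argument of a kind going back to Yau, see Grimaldi and Pansu
\cite[\S~3]{GP} and Huisken and Ilmanen \cite[Lemma~2.3]{HI}. It says that every $C_t$
minimizes $P-\mu$, so that the density of $\mu$ is a variational mean curvature, as
studied by Barozzi, Gonzalez and Tamanini \cite{BGT}. Comparison by means of unions and
intersections is a standard device for such minimizers. The second inequality is a
relative of the deformation lemmas for balls of Gonzalez, Massari and Tamanini
\cite{GMT} and of Antonelli, Pasqualetto and Pozzetta \cite[Thm.~1.1]{APP}, see also
Pasqualetto and Rajala \cite{PR}.

\section{Preliminaries}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n$, and
all sets are measurable. In this section we assume $n\ge 2$. We write $|E|$ for the
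volume of $E\subset M$ and
\[
P(E):=\sup_Y\int_E\divv Y\,dM
\]
for its perimeter, where $Y$ runs over the compactly supported $C^1$ vector fields with
$|Y|\le 1$. By mollification, Lipschitz fields give the same supremum. For a compact
smooth domain, $P(E)$ is the area of $\partial E$. The \emph{isoperimetric profile} is
\[
I_M(v):=\inf\{P(E):|E|=v\},\qquad 0<v<|M|.
\]

The only other fact about perimeter that we use is its \emph{submodularity}: if $E$ and
$F$ have finite volume and finite perimeter, then
\begin{equation}
\label{eq:submodular}
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\end{equation}
This is standard, see \cite[Lemma~12.22]{Ma} for $\rr^n$. On $M$ it follows by passing
to the limit in the identity
$|\nabla\min\{u_j,v_j\}|+|\nabla\max\{u_j,v_j\}|=|\nabla u_j|+|\nabla v_j|$, integrated
over $M$. Here $u_j\to\chi_E$ and $v_j\to\chi_F$ in $L^1_{\mathrm{loc}}$ are smooth
approximations with $\int_M|\nabla u_j|\to P(E)$ and $\int_M|\nabla v_j|\to P(F)$,
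which exist by \cite[Prop.~1.4]{MPPP}.

Let $f\in C^\infty(M)$ be a \emph{strictly convex exhaustion function}: its restriction
to every non-constant geodesic is strictly convex, and the sets $C_t:=\{f\le t\}$ are
compact. In particular $\nabla^2f\ge 0$, and $f$ attains its minimum at some point
$x_0$. We normalize $f(x_0)=0$ and denote by $d$ the distance to $x_0$. We need three
elementary properties.
\begin{enumerate}
\item The point $x_0$ is the only critical point of $f$. Indeed, by strict convexity
along the geodesics issuing from it, any critical point is a strict global minimum.
Hence $C_0=\{x_0\}$ and, for $t>0$, $C_t$ is a compact smooth domain with outer unit
normal $X:=\nabla f/|\nabla f|$.
\item The level sets of $f$ have volume zero, by (1). So, if $|E|<\infty$, the volumes
$|E\cap C_t|$ and $|E\cup C_t|$ depend continuously on $t\ge 0$. In particular $|C_t|$
takes every value in $(0,|M|)$, and $I_M$ is finite.
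\item On $M\setminus\{x_0\}$ we have
\[
H:=\divv X=\frac{1}{|\nabla f|}\sum_{i=1}^{n-1}\nabla^2f(e_i,e_i)\ge 0,
\]
where $e_1,\ldots,e_{n-1}$ is an orthonormal basis of $X^\perp$.
\end{enumerate}
By (3), the formula $\mu(F):=\int_FH\,dM$ defines a non-negative measure on $M$.

\begin{lemma}
\label{lem:calibration}
If $|F|<\infty$ then $\mu(F)\le P(F)$. Moreover, $\mu(C_t)=P(C_t)<\infty$ for all
$t>0$.
\end{lemma}

\begin{proof}
We cut off $X$ near $x_0$ and near infinity. Let $\varphi(s):=\min\{1,\max\{0,2-s\}\}$
and, for integers $k\ge 2$, let
\[
\eta_k:=\varphi(d/k)-\varphi(kd).
\]
These Lipschitz functions take values in $[0,1]$, have compact support in
$M\setminus\{x_0\}$, increase with $k$, and equal $1$ on $\{2/k\le d\le k\}$. Since
$|B(x_0,r)|=O(r^n)$ as $r\to 0$ and $n\ge 2$,
\[
\int_F|\nabla\eta_k|\,dM\le\frac{|F|}{k}+k\,|B(x_0,2/k)|\longrightarrow 0.
\]
As $\divv(\eta_kX)=\eta_kH+g(\nabla\eta_k,X)$, monotone convergence gives
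\[
\mu(F)=\lim_{k\to\infty}\int_F\divv(\eta_kX)\,dM.
\]
Each integral on the right is at most $P(F)$, by the definition of perimeter. If
$F=C_t$ and $k$ is large, then $\eta_kX$ is the outer unit normal along $\partial C_t$,
and the integral equals $P(C_t)$ by the divergence theorem.
\end{proof}

\begin{lemma}
\label{lem:deformation}
Let $E\subset M$ have finite volume and finite perimeter, and let $t>0$. Then
\begin{align}
P(E\cap C_t)&\le P(E),\label{eq:cap}\\
P(E\cup C_t)&\le P(E)+\mu(C_t\setminus E).\label{eq:cup}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:submodular} and Lemma~\ref{lem:calibration},
\[
P(E\cap C_t)+P(E\cup C_t)\le P(E)+\mu(C_t)<\infty.
\]
The same lemma bounds each term on the left from below. Using
$P(E\cup C_t)\ge\mu(E\cup C_t)\ge\mu(C_t)$ we get \eqref{eq:cap}. Using
$P(E\cap C_t)\ge\mu(E\cap C_t)$ we get \eqref{eq:cup}.
\end{proof}

\section{Proof of the main result}

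\begin{theorem}
\label{th:main}
If a complete connected Riemannian manifold $M$ admits a strictly convex exhaustion
function $f\in C^\infty(M)$, then $I_M$ is non-decreasing and continuous.
\end{theorem}

\begin{proof}
If $n=1$ then $M$ is the real line and $I_M\equiv 2$, so let $n\ge 2$. Fix $R>0$ and set
\[
\omega(\delta):=\sup\{\mu(A):A\subset C_R,\ |A|\le\delta\}.
\]
By Lemma~\ref{lem:calibration}, $H$ is integrable on $C_R$. Hence $\omega(\delta)\to 0$
as $\delta\to 0$, by the absolute continuity of the integral. Since $|C_R|\to|M|$ as
$R\to\infty$, it is enough to prove that
\begin{equation}
\label{eq:modulus}
I_M(v)\le I_M(w)\le I_M(v)+\omega(w-v)\qquad\text{for }0<v<w<|C_R|.
\end{equation}

Let $E$ have volume $w$ and finite perimeter. As $t$ goes from $0$ to $\infty$, the
volume $|E\cap C_t|$ goes continuously from $0$ to $w$, so it equals $v$ for some
$t>0$. By \eqref{eq:cap},
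\[
I_M(v)\le P(E\cap C_t)\le P(E).
\]
The infimum over $E$ gives the first inequality in \eqref{eq:modulus}.

Now let $E$ have volume $v$ and finite perimeter. The volume $|E\cup C_t|$ equals $v$
at $t=0$ and exceeds $w$ at $t=R$, so it equals $w$ for some $t\in(0,R)$. Then
$C_t\setminus E$ is a subset of $C_R$ of volume $w-v$. By \eqref{eq:cup},
\[
I_M(w)\le P(E\cup C_t)\le P(E)+\omega(w-v).
\]
The infimum over $E$ gives the second inequality in \eqref{eq:modulus}.
\end{proof}

The two applications given in \cite{R} follow at once.

\begin{theorem}
\label{th:curvature}
The profile $I_M$ is non-decreasing and continuous whenever $M$ is a Hadamard manifold,
or a complete connected non-compact manifold of positive sectional curvature.
\end{theorem}

\begin{proof}
On a Hadamard manifold, half the squared distance to a point is a smooth exhaustion
function with Hessian at least $g$. In the second case, a smooth strictly convex
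exhaustion function exists by a theorem of Greene and Wu \cite[Thm.~1(a)]{GW}. In both
cases Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}
\label{rem:holder}
If $n\ge 2$ and $\nabla^2f$ is positive definite at $x_0$, then \eqref{eq:modulus} shows
that $I_M$ is locally H\"older continuous with exponent $(n-1)/n$. This holds, in
particular, on every Hadamard manifold. Indeed, in this case $|\nabla f|/d$ has a
positive lower bound on $C_R\setminus\{x_0\}$, so that $H\le c/d$ there by property (3).
Normal coordinates at $x_0$ give $\int_{B(x_0,r)}d^{-1}\,dM\le c'r^{n-1}$ for small $r$.
Splitting a set $A\subset C_R$ of volume at most $\delta$ into its parts inside and
outside $B(x_0,r)$, with $r=\delta^{1/n}$, we obtain for small $\delta$
\[
\omega(\delta)\le cc'r^{n-1}+\frac{c\,\delta}{r}=c\,(c'+1)\,\delta^{(n-1)/n}.
\]
\end{remark}

\end{document}
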